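\documentclass[a4paper, oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator*{\esslim}{esslim}
\DeclareMathOperator*{\esslimsup}{esslimsup}

\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ls}{L_{\mathrm{SS}}}
\newcommand{\Lta}{L_{\mathrm{TAS}}}
\newcommand{\wts}{\widetilde\sigma}

\begin{document}

\title{A short proof of the hydrodynamic limit for asymmetric\\ simple exclusion with accelerated boundaries}
\author{Claude}
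\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the asymmetric simple exclusion process on $\{1,\ldots,N\}$ with symmetric jumps at rate $\sigma_N$ and with fast reservoirs whose rates are $L^\infty$ functions of time.
For $N^{5/7}\ll\sigma_N\ll N$, L.~Xu proved that its density converges, in the hyperbolic scale, to Otto's entropy solution of Burgers equation.
We give an elementary proof, valid whenever $1\ll\sigma_N\ll N$.
The height function is bounded from below with one exponential Lyapunov function, and its mean is bounded from above with Jensen's inequality.
The same argument identifies the limit when the reservoirs are not accelerated.

\bigskip

Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de L.~Xu sur la limite hydrodynamique de l'exclusion simple asym\'etrique avec des r\'eservoirs acc\'el\'er\'es.
Elle est valable d\`es que le taux $\sigma_N$ des sauts sym\'etriques v\'erifie $1\ll\sigma_N\ll N$, et s'applique aussi aux r\'eservoirs non acc\'el\'er\'es.
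\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) between two reservoirs is a basic model of driven transport.
On the infinite lattice, its density follows the entropy solution of the inviscid Burgers equation \cite{Rost81,Reza91}.
On an interval, boundary layers appear, and the boundary data are attained only in the relaxed sense of \cite{BLN79,Otto96}.
Bahadoran \cite{Baha12} derived these boundary conditions by coupling, for time-independent reservoirs whose rates are tuned to those of the bulk.
For a closed interval with a small asymmetry, see \cite{Labbe17}.

Xu \cite{Xu21} treated reservoirs with general $L^\infty$ rates.
In that work the reservoirs are accelerated, and the symmetric jumps have a rate $\sigma_N$ with $N^{5/7}\ll\sigma_N\ll N$.
The proof starts from Dirichlet form bounds and two logarithmic Sobolev inequalities, which give block estimates on a mesoscopic scale.
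It then applies the stochastic compensated compactness of Fritz \cite{Fritz04} to Young measures, controls the boundary entropy production by a grading scheme, and concludes with Otto's uniqueness theorem.
The later articles \cite{Xu22,XuZ24}, on other kinds of reservoirs, also rely on compensated compactness and need $\sigma_N\gg N^{1/2}$.
We know of no other proof of the theorem of \cite{Xu21}.

In this article we prove that theorem with none of these tools, for all $1\ll\sigma_N\ll N$ (Theorem \ref{thm:hyd}).
We compare the height function, that is, the integrated current, with the potential $U$ of the entropy solution.
There are two probabilistic steps.
First, the generator applied to a sum of exponentials of the heights gives a telescopic sum, whose end terms are cancelled by the reservoirs.
Hence the height does not fall below $U$.
Second, the mean current satisfies three inequalities, one in the bulk and one at each end, because the flux is concave.
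A short deterministic computation shows that $U$ is the largest function that satisfies them, so the mean height does not exceed $U$.
The two bounds force convergence.

Several ingredients come from earlier work.
The exponential of the height is G\"artner's transform \cite{Gartner88}.
It was applied to open systems in \cite{GLM17,CorwinS18}, with tuned rates and in other scalings.
Bounding the current through exchangeability and concavity goes back to Rost \cite{Rost81}, and hydrodynamics through height functions was developed by Sepp\"al\"ainen \cite{Sepp99}.
The description of $U$ by constraints on the current is familiar in traffic flow \cite{Lebacque96,Daganzo05} and for flux-limited Hamilton--Jacobi equations \cite{ImbertM17,CFGM23}.
We prove the version for measurable data that we need.
That proof combines the relative entropy of \cite{Dafermos79,DiPerna79} with an idea of De Lellis, Otto and Westdickenberg \cite{DOW04}: a quadratic entropy, tested against a function of the potential, produces a coercive quartic term.

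Our argument uses the algebra of nearest-neighbour exclusion, whereas the method of \cite{Xu21} is meant to extend to other dynamics.
On the other hand, a few more lines cover reservoirs that are not accelerated (Theorem \ref{thm:critical}), a case left open in \cite{Xu21,Xu22,XuZ24}.
We do not treat bounded $\sigma_N$.

\bigskip
\noindent\textbf{Keywords.}
Exclusion process, Reservoirs, Hydrodynamic limit, Height function, Hopf--Cole transform.

\section{Open ASEP in one dimension}

For $\eta\in\{0,1\}^N$, let $\eta^{i,i+1}$ be $\eta$ with the coordinates $i$ and $i+1$ swapped, and let $\eta^i$ be $\eta$ with the coordinate $i$ flipped.
The bulk and boundary dynamics are generated by
\begin{align*}
  \Lta f &:= \sum_{i=1}^{N-1}\eta_i(1-\eta_{i+1})\big[f(\eta^{i,i+1})-f(\eta)\big],\\
  \Ls f &:= \sum_{i=1}^{N-1}\big[f(\eta^{i,i+1})-f(\eta)\big],\\
  L_{-,t}f &:= \big[\alpha(t)(1-\eta_1)+\gamma(t)\eta_1\big]\big[f(\eta^1)-f(\eta)\big],\\
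  L_{+,t}f &:= \big[\delta(t)(1-\eta_N)+\beta(t)\eta_N\big]\big[f(\eta^N)-f(\eta)\big].
\end{align*}

\subsection{Parameters}
Fix $p>0$, $T>0$ and $\alpha,\beta,\gamma,\delta\in L^\infty([0,T])$ with
\begin{equation}\label{eq:assp-bd}
  \essinf_{0\le t\le T}\min\{\alpha(t),\beta(t),\gamma(t),\delta(t)\}>0.
\end{equation}
Changing the rates on a null set, we may assume that their bounds hold for every $t$.
Put
\[
  \kappa_-:=\alpha+\gamma,\qquad \kappa_+:=\beta+\delta,\qquad
  \rho_-:=\alpha/\kappa_-,\qquad \rho_+:=\delta/\kappa_+.
\]
Let $\eta(t)$ be the Markov process with generator $NL_{N,t}$, where
\begin{gather}
  L_{N,t}:=p\Lta+\sigma_N\Ls+\wts_N(L_{-,t}+L_{+,t}),\notag\\
  \sigma_N\to\infty,\qquad \sigma_N/N\to0,\qquad \wts_N\to\infty.\label{eq:assp}
\end{gather}

\subsection{Hydrodynamic limit}
We assume that there is $u_0\in L^\infty([0,1])$ such that, for each $\psi\in\cC([0,1])$,
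\begin{equation}\label{eq:assp-initial}
  \frac1N\sum_{i=1}^N\psi\Big(\frac iN\Big)\eta_i(0)\longrightarrow\int_0^1\psi\,u_0\,dx
  \quad\text{in probability.}
\end{equation}
This forces $0\le u_0\le1$.
With $J(u):=u(1-u)$, the macroscopic problem on $\Sigma_T:=[0,T]\times[0,1]$ is
\begin{equation}\label{eq:cl}
  \partial_t\rho+p\,\partial_xJ(\rho)=0,\qquad
  \rho|_{t=0}=u_0,\quad \rho|_{x=0}=\rho_-,\quad \rho|_{x=1}=\rho_+.
\end{equation}
Its entropy solution is defined in Section \ref{sec:burgers}.

\begin{thm}[Hydrodynamic limit]\label{thm:hyd}
Assume \eqref{eq:assp-bd}, \eqref{eq:assp} and \eqref{eq:assp-initial}, and let $\rho$ be the entropy solution of \eqref{eq:cl}.
Then, for every $\psi\in\cC(\bR^2)$,
\begin{equation}\label{eq:convergence}
  \int_0^T\frac1N\sum_{i=1}^N\psi\Big(t,\frac iN\Big)\eta_i(t)\,dt
  \longrightarrow\iint_{\Sigma_T}\psi\rho\,dx\,dt
  \quad\text{in probability.}
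\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem 2.1]{Xu21}, with $\sigma_N\gg N^{5/7}$ relaxed to $\sigma_N\to\infty$.
The proof also gives the limit of the currents and of the density at each fixed time, see \eqref{eq:height-limit} and \eqref{eq:fixed-time}.
\end{rem}

\subsection{A few words on unaccelerated reservoirs}
Let $\tilde\rho_\pm(t)$ be the unique solutions in $[0,1]$ of
\begin{equation}\label{eq:effective}
  pJ(\tilde\rho_-)=\kappa_-(\rho_--\tilde\rho_-),\qquad
  pJ(\tilde\rho_+)=\kappa_+(\tilde\rho_+-\rho_+).
\end{equation}
The next result confirms the conjecture in \cite[Section 2.4]{Xu22} for rates satisfying \eqref{eq:assp-bd}.
It is proved in Section \ref{sec:critical} and is not needed for Theorem \ref{thm:hyd}.

\begin{thm}\label{thm:critical}
Let $\wts_N=1$ and keep the other assumptions of Theorem \ref{thm:hyd}.
Then \eqref{eq:convergence} holds, where $\rho$ is now the entropy solution with boundary data $\tilde\rho_\pm$.
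\end{thm}

The time change $t\mapsto t/p$ divides all rates by $p$, so \emph{we take $p=1$ from now on}.
We write $\sigma$, $\wts$ for $\sigma_N$, $\wts_N$.

\section{Entropy solution and subsolutions}\label{sec:burgers}

In this section $\rho_\pm$ and $u_0$ are arbitrary measurable functions with values in $[0,1]$.
A convex entropy pair consists of $f,q\in\cC^2([0,1])$ with $f''\ge0$ and $q'=J'f'$.
A convex boundary pair consists of $F,Q\in\cC^2([0,1]\times\bR)$ such that, for every $w$, $(F,Q)(\cdot,w)$ is a convex entropy pair, and $F$, $\partial_uF$, $Q$ vanish at $u=w$.

\begin{defn}[Otto \cite{Otto96}]\label{def:ent}
A measurable function $\rho:\Sigma_T\to[0,1]$ is an \emph{entropy solution} of \eqref{eq:cl} if
\begin{itemize}
\item[(i)] $\partial_tf(\rho)+\partial_xq(\rho)\le0$ as a distribution in the interior of $\Sigma_T$, for every convex entropy pair;
\item[(ii)] $\esslim_{t\to0}\int_0^1|\rho(t,x)-u_0(x)|\,dx=0$;
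\item[(iii)] for every convex boundary pair and every $0\le\vf\in\cC_c((0,T))$,
\[
  \esslim_{x\to0}\int_0^TQ\big(\rho(t,x),\rho_-(t)\big)\vf\,dt\le0
  \le\esslim_{x\to1}\int_0^TQ\big(\rho(t,x),\rho_+(t)\big)\vf\,dt.
\]
\end{itemize}
\end{defn}

Such a function exists and is unique \cite{Otto96}, \cite[Chapter 2]{MNRR96}.
Its existence, which the statement of Theorem \ref{thm:hyd} presupposes, is the only result on conservation laws that we use.

Taking $f(u)=\pm u$ in (i) gives $\partial_t\rho+\partial_xJ(\rho)=0$.
Hence there is a Lipschitz function $U$ on $\Sigma_T$, the \emph{potential} of $\rho$, such that
\[
  \partial_xU=-\rho,\qquad \partial_tU=J(\rho),\qquad U(0,0)=0.
\]
By (ii), $U(0,x)=U_0(x):=-\int_0^xu_0$.
Define
\[
  r_-:=\rho_-\wedge\tfrac12,\qquad r_+:=\rho_+\vee\tfrac12,
\]
so that $J(r_-)=\max_{[0,\rho_-]}J$ and $J(r_+)=\max_{[\rho_+,1]}J$.

\begin{defn}
A Lipschitz function $V$ on $\Sigma_T$ is a \emph{subsolution} if $V(0,\cdot)=U_0$ and
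\begin{gather}
  -\partial_xV\in[0,1],\qquad \partial_tV\le J(-\partial_xV)\qquad\text{a.e. in }\Sigma_T,\label{eq:sub-bulk}\\
  \partial_tV(\cdot,0)\le J(r_-),\qquad \partial_tV(\cdot,1)\le J(r_+)\qquad\text{a.e. in }[0,T].\label{eq:sub-bd}
\end{gather}
\end{defn}

The following two facts are proved in Section \ref{sec:estimates}.

\begin{lem}[Smoothing]\label{lem:smooth}
Let $V$ be a subsolution and $\ve>0$.
Let $(b_-,b_+)$ be either $(r_-,r_+)$ or $(1-r_-,1-r_+)$.
There is $\phi\in\cC^\infty(\Sigma_T)$ such that, with
\[
  a:=-\partial_x\phi,\qquad \omega(t):=|a(t,0)-b_-(t)|+|a(t,1)-b_+(t)|,
\]
we have
\[
  |\phi-V|\le\ve,\qquad 0\le a\le1,\qquad \partial_t\phi\le J(a),\qquad \int_0^T\omega\,dt\le\ve.
\]
\end{lem}

\begin{prop}\label{prop:max}
The potential $U$ is a subsolution, and $V\le U$ for every subsolution $V$.
\end{prop}

\section{Proof of Theorem \ref{thm:hyd}}

Let $NH_0(t)$ be the number of particles created at site $1$ up to time $t$, minus the number removed there.
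The rescaled \emph{height function} is
\[
  H_i(t):=H_0(t)-\frac1N\sum_{k=1}^i\eta_k(t),\qquad 0\le i\le N.
\]
Regard the reservoirs as sites $0$ and $N+1$.
A jump from $i$ to $i+1$ raises $H_i$ by $1/N$, the reverse jump lowers it by $1/N$, and neither changes the other heights.
We let $L_{N,t}$ act on functions of $H$ accordingly.
Then $NL_{N,t}H_i=j_i$, where
\begin{equation}\label{eq:currents}
  j_i:=
  \begin{cases}
    \wts\kappa_-(\rho_--\eta_1),&i=0,\\
    \eta_i(1-\eta_{i+1})+\sigma(\eta_i-\eta_{i+1}),&1\le i\le N-1,\\
    \wts\kappa_+(\eta_N-\rho_+),&i=N.
  \end{cases}
\end{equation}
Since $0\le\eta_i\le1$, \eqref{eq:assp-initial} extends to indicators of intervals.
The initial heights are bounded and $1$-Lipschitz in $i/N$, so
\begin{equation}\label{eq:initial-height}
  \bE\max_i\big|H_i(0)-U_0(i/N)\big|\longrightarrow0.
\end{equation}
Define $m_N$ on $\Sigma_T$ by $m_N(t,i/N):=\bE H_i(t)$ and linear interpolation in $x$.
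The two probabilistic steps are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\begin{prop}[Lower bound]\label{prop:lower}
As $N\to\infty$,
\[
  \sup_{t\le T}\,\bE\max_i\big(U(t,i/N)-H_i(t)\big)^+\longrightarrow0.
\]
\end{prop}

\begin{prop}[Upper bound]\label{prop:upper}
Every subsequence of $(m_N)$ has a further subsequence that converges uniformly to a subsolution.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:hyd}]
By Propositions \ref{prop:upper} and \ref{prop:max}, $\limsup_N\max_{\Sigma_T}(m_N-U)\le0$.
Since $|y|=y+2(-y)^+$, Proposition \ref{prop:lower} then gives
\begin{equation}\label{eq:height-limit}
  \sup_{t\le T}\,\max_i\,\bE\big|H_i(t)-U(t,i/N)\big|\longrightarrow0.
\end{equation}
Let $\psi\in\cC^1$.
As $\eta_i/N=H_{i-1}-H_i$, the sum $N^{-1}\sum_i\psi(t,i/N)\eta_i$ is a linear combination of the heights.
The absolute values of its coefficients add up to at most $2\|\psi\|_\infty+\|\partial_x\psi\|_\infty$, the norms being taken on $\Sigma_T$.
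Replacing $H_i(t)$ with $U(t,i/N)$, we get
\begin{equation}\label{eq:fixed-time}
  \sup_{t\le T}\,\bE\bigg|\frac1N\sum_{i=1}^N\psi\Big(t,\frac iN\Big)\eta_i(t)
  +\int_0^1\psi(t,x)\,\partial_xU(t,x)\,dx\bigg|\longrightarrow0.
\end{equation}
This extends to continuous $\psi$ by uniform approximation.
Integration in $t$ yields \eqref{eq:convergence}.
\end{proof}

Below, the terms $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$.
They are uniform in the site, the configuration and the time variable, and may depend on objects fixed beforehand.

\section{Microscopic Hopf--Cole transform}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $\ve>0$ and apply Lemma \ref{lem:smooth} to $U$, with $b_\pm=1-r_\pm$.
By \eqref{eq:assp-bd}, we can choose smooth functions $k_\pm>0$ on $[0,T]$, close to $1/\kappa_\pm$ in $L^1$, such that
\[
  \omega_*:=\omega+|k_-\kappa_--1|+|k_+\kappa_+-1|
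  \quad\text{satisfies}\quad\int_0^T\omega_*\,dt\le3\ve.
\]
Let $\lambda:=\log(1+1/\sigma)$.
By \eqref{eq:assp}, $\lambda\to0$ and $\lambda N\to\infty$.
Define
\[
  Y_i:=e^{\lambda N(\phi(t,i/N)-H_i)},\qquad
  W:=1+\lambda\sum_{i=1}^{N-1}Y_i+\frac{k_-Y_0+k_+Y_N}{\wts}.
\]
If $a_i\in[0,1]$ is the mean of $a(t,\cdot)$ over $[\frac{i-1}N,\frac iN]$, then
\begin{equation}\label{eq:ratio}
  Y_i=Y_{i-1}\,e^{\lambda(\eta_i-a_i)}.
\end{equation}
Let $Y_*:=\max_{0\le i\le N}Y_i$.
By \eqref{eq:ratio}, $Y_i\ge Y_*/e$ within distance $1/\lambda$ of a maximizer.
So, for large $N$,
\begin{equation}\label{eq:w-max}
  \tfrac13(1\vee Y_*)\le W\le2\lambda N(1\vee Y_*),
\end{equation}
and therefore
\begin{equation}\label{eq:log-w}
  \frac{\log W}{\lambda N}=\max_i\big(\phi(t,i/N)-H_i\big)^++o(1).
\end{equation}
It remains to bound $\cD W$, where $\cD:=N^{-1}\partial_t+L_{N,t}$.

\medskip\noindent\emph{The bulk.}
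Let $1\le i\le N-1$.
The variable $Y_i$ is multiplied by $e^{-\lambda}$ at rate $(\sigma+1)\eta_i(1-\eta_{i+1})$, and by $e^\lambda$ at rate $\sigma\eta_{i+1}(1-\eta_i)$.
Since $(\sigma+1)(1-e^{-\lambda})=\sigma(e^\lambda-1)=1$, we obtain G\"artner's identity
\[
  \cD Y_i=\big[\eta_{i+1}-\eta_i+\lambda\,\partial_t\phi(t,i/N)\big]Y_i.
\]
Put $\Phi_i:=(\eta_i+a_i-1)Y_i$ for $1\le i\le N$, and note that
\[
  (z+a-1)(z-a)=J(a)\qquad\text{for }z\in\{0,1\}.
\]
Expanding the exponential in \eqref{eq:ratio} and using $a_{i+1}-a_i=O(1/N)$, we find
\[
  \Phi_{i+1}-\Phi_i=\big[\eta_{i+1}-\eta_i+\lambda J(a_{i+1})+O(\lambda^2+1/N)\big]Y_i.
\]
Now $\partial_t\phi\le J(a)$ and $\lambda^2+1/N=o(\lambda)$.
Hence
\begin{equation}\label{eq:telescope}
  \cD Y_i\le\Phi_{i+1}-\Phi_i+o(\lambda)Y_i.
\end{equation}

\medskip\noindent\emph{The reservoirs.}
We have
\begin{align*}
  L_{N,t}Y_0&=\wts\big[\alpha(1-\eta_1)(e^{-\lambda}-1)+\gamma\eta_1(e^\lambda-1)\big]Y_0\\
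  &=\lambda\wts\big[\kappa_-(\eta_1-\rho_-)+O(\lambda)\big]Y_0,
\end{align*}
and likewise $L_{N,t}Y_N=\lambda\wts[\kappa_+(\rho_+-\eta_N)+O(\lambda)]Y_N$.
Moreover,
\[
  N^{-1}\partial_t(k_-Y_0)\le\lambda\big[k_-J(a(t,0))+o(1)\big]Y_0,
\]
and the analogous bound holds for $k_+Y_N$.
The sum of \eqref{eq:telescope} over $i$ telescopes to $\Phi_N-\Phi_1$.
Using $Y_1=(1+o(1))Y_0$, and \eqref{eq:w-max} to absorb the errors, we arrive at
\begin{equation}\label{eq:dw}
  \cD W\le\lambda\big[B_-Y_0+B_+Y_N+o(1)W\big],
\end{equation}
where
\begin{align*}
  B_-&:=1-a(t,0)-\eta_1+k_-\kappa_-(\eta_1-\rho_-)+\wts^{-1}k_-J(a(t,0)),\\
  B_+&:=\eta_N-1+a(t,1)+k_+\kappa_+(\rho_+-\eta_N)+\wts^{-1}k_+J(a(t,1)).
\end{align*}
The occupation variables cancel up to an error $|k_\pm\kappa_\pm-1|$.
As $\wts\to\infty$,
\begin{equation}\label{eq:b}
  B_-\le r_--\rho_-+\omega_*+o(1),\qquad B_+\le\rho_+-r_++\omega_*+o(1).
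\end{equation}

\medskip\noindent\emph{Conclusion.}
Recall that $r_-\le\rho_-$ and $r_+\ge\rho_+$.
By the concavity of the logarithm, \eqref{eq:dw}, \eqref{eq:b} and \eqref{eq:w-max},
\[
  \cD\log W\le\frac{\cD W}W\le\lambda\big(6\omega_*(t)+o(1)\big).
\]
For fixed $N$, the jump rates, the jumps of $\log W$ and its time derivative are bounded.
So Dynkin's formula applies, and
\[
  \bE\log W(t)\le\bE\log W(0)+\lambda N\big(18\ve+o(1)\big),\qquad t\le T.
\]
By \eqref{eq:log-w}, \eqref{eq:initial-height} and $|\phi-U|\le\ve$, the quantity in Proposition \ref{prop:lower} is at most $20\ve+o(1)$.
\end{proof}

\section{Mean currents}\label{sec:upper}

Fix $0\le s<t\le T$ and write $\langle f\rangle:=(t-s)^{-1}\int_s^t\bE f(\tau,\eta(\tau))\,d\tau$.
Let $K:=\lfloor\sigma^{1/4}\rfloor$ and $M:=K^3$, so that $M=o(\sigma)$.
For $2\le i\le N-2M$ and $0\le n\le K$, set
\[
  c_i(n):=\frac1M\sum_{k=i}^{i+M-1}\langle\eta_k\eta_{k+n}\rangle,\qquad u_i:=c_i(0)\in[0,1].
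\]
The next inequality is all that we need of local equilibrium.

\begin{lem}\label{lem:two-point}
$c_i(1)\ge u_i^2-O(1/K)$.
\end{lem}

\begin{proof}
Let $f=\eta_k\eta_{k+n}$ with $2\le k<k+n\le N-1$.
The reservoirs do not act on $f$, and $|\Lta f|\le4$.
Dynkin's formula gives $N\langle\Lta f+\sigma\Ls f\rangle=O(1)$, so $\langle\Ls f\rangle=O(1/\sigma)$.
For $n=1$,
\[
  \Ls f=(\eta_{k-1}-\eta_k)\eta_{k+1}+\eta_k(\eta_{k+2}-\eta_{k+1}),
\]
while for $n\ge2$,
\[
  \Ls f=(\eta_{k-1}-2\eta_k+\eta_{k+1})\eta_{k+n}+\eta_k(\eta_{k+n-1}-2\eta_{k+n}+\eta_{k+n+1}).
\]
Average over $i\le k<i+M$.
Shifting this window by one site costs $O(1/M)$, so for $2\le n<K$,
\[
  c_i(2)-c_i(1)=O(1/M),\qquad c_i(n+1)-2c_i(n)+c_i(n-1)=O(1/M).
\]
Summing twice, we get $c_i(n)=c_i(1)+O(1/K)$ for $1\le n\le K$.

Let $\bar\eta_k:=K^{-1}(\eta_k+\dots+\eta_{k+K-1})$.
Under the average $M^{-1}\sum_k\langle\cdot\rangle$, this variable has mean $u_i+O(K/M)$ and second moment
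\[
  \frac1{K^2}\sum_{0\le n,n'<K}c_i(|n-n'|)+O(K/M)=c_i(1)+O(1/K).
\]
Its variance is nonnegative, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We have $-\partial_xm_N\in[0,1]$ and $\partial_tm_N(\cdot,i/N)=\bE j_i$.
By telescoping, the average of $j_i$ over $\lceil\sigma\rceil$ consecutive indices in $\{1,\ldots,N-1\}$ lies in $[-2,2]$.
Hence, for all $s$, $t$ and $x$,
\[
  |m_N(t,x)-m_N(s,x)|\le2|t-s|+2\lceil\sigma\rceil/N.
\]
By the Arzel\`a--Ascoli argument, any subsequence has a further subsequence along which $m_N$ converges uniformly to a Lipschitz function $V$.
It satisfies $-\partial_xV\in[0,1]$, and $V(0,\cdot)=U_0$ by \eqref{eq:initial-height}.

Fix $s<t$ and put $A(x):=(V(t,x)-V(s,x))/(t-s)$.
Along the subsequence, $\langle j_k\rangle=A(k/N)+o(1)$.
Average this over $i\le k<i+M$.
By \eqref{eq:currents} and Lemma \ref{lem:two-point},
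\begin{equation}\label{eq:profile}
  A(i/N)\le J(u_i)+\sigma(u_i-u_{i+1})+o(1),\qquad 2\le i<N-2M.
\end{equation}

\medskip\noindent\emph{The bulk.}
Let $0<x<y<1$ and average \eqref{eq:profile} over $Nx\le i\le Ny$.
The gradient term contributes $O(\sigma/N)$.
The average of $u_i$ tends to the mean of $-\partial_xV$ over $[s,t]\times[x,y]$.
By Jensen's inequality, the mean of $\partial_tV$ over this rectangle is at most $J$ of the mean of $-\partial_xV$.
Lebesgue's differentiation theorem gives \eqref{eq:sub-bulk}.

\medskip\noindent\emph{The reservoirs.}
The functions $\kappa_-(\rho_--\bE\eta_1)$ are uniformly bounded on $[0,T]$, and their primitives $m_N(\cdot,0)/\wts$ tend to $0$.
So they tend to $0$ weakly-$\star$ in $L^\infty$.
As $1/\kappa_-$ is bounded,
\begin{equation}\label{eq:weak-bd}
  \bE\eta_1(\cdot)\longrightarrow\rho_-\quad\text{weakly-$\star$ in }L^\infty([0,T]).
\end{equation}
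Since $\langle j_k\rangle$ is bounded, \eqref{eq:currents} gives $\langle\eta_k-\eta_{k+1}\rangle=O(1/\sigma)$.
Thus $u_2=\langle\eta_1\rangle+O(M/\sigma)$ tends to $\bar\rho:=\langle\rho_-\rangle$.

We claim that $A(0)\le\max_{[0,\bar\rho]}J=J(\bar\rho\wedge\frac12)$.
Otherwise there is $c>0$ such that $A(0)\ge J(u)+2c$ for all $u\in[0,\bar\rho+c]$.
Let $N$ be large and $2\le i\le2+2\sigma/c$, so that $i/N=o(1)$.
By \eqref{eq:profile},
\[
  u_i\le\bar\rho+c\quad\Longrightarrow\quad u_{i+1}\le u_i-c/\sigma.
\]
Since $u_2\le\bar\rho+c$, induction makes some $u_i$ negative, which is impossible.
This proves the claim.

Letting $t\downarrow s$, we get $\partial_tV(s,0)\le J(r_-(s))$ for almost every $s$.
The map $\eta_i\mapsto1-\eta_{N+1-i}$ gives a process of the same type, with left reservoir density $1-\rho_+$, and exchanges $j_i$ with $j_{N-i}$.
So the same argument proves the second inequality in \eqref{eq:sub-bd}.
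\end{proof}

\section{Deterministic estimates}\label{sec:estimates}

\subsection{Smooth subsolutions}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
For either choice of $b_\pm$ we have $J(b_\pm)=J(r_\pm)$.
Extend $V$ continuously to $t\in\bR$ so that it is constant in time for $t\le0$ and for $t\ge T$.
Set $b_\pm=0$ outside $[0,T]$.
Mollify in time to obtain $\bar V$ and $\bar b_\pm$, with $|\bar V-V|\le\ve/2$ and $\|\bar b_\pm-b_\pm\|_{L^1}\le\ve/2$.
Since $J$ is concave and nonnegative on $[0,1]$, the function $\bar V$ satisfies \eqref{eq:sub-bulk}, and
\[
  \partial_t\bar V(\cdot,0)\le J(\bar b_-),\qquad \partial_t\bar V(\cdot,1)\le J(\bar b_+).
\]
Extend $\bar V(t,\cdot)$ continuously to $\bR$, with slope $-\bar b_-(t)$ for $x<0$ and $-\bar b_+(t)$ for $x>1$.
Let $C:=2\max_\pm\|\bar b_\pm'\|_\infty$ and $\ell>0$.
Then
\[
  \partial_t\bar V\le J(-\partial_x\bar V)+C\ell\qquad\text{a.e. in }\{-2\ell\le x\le1+2\ell\}.
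\]
Now mollify in $x$ with a kernel supported in $[-\ell,\ell]$.
The result $\widetilde V$ is smooth, and by Jensen's inequality it satisfies the same bound for $-\ell\le x\le1+\ell$.
Its slope lies in $[-1,0]$, and equals $-\bar b_-$ at $x=-\ell$ and $-\bar b_+$ at $x=1+\ell$.
For small $\ell$, the function
\[
  \phi(t,x):=\frac{\widetilde V\big(t,(1+2\ell)x-\ell\big)-C\ell t}{1+2\ell}
\]
has all the required properties.
\end{proof}

\subsection{Boundary fluxes}

The flux of the entropy $\frac12(u-a)^2$ is
\[
  R(u,a):=\int_a^u(z-a)J'(z)\,dz=\tfrac12J'(a)(u-a)^2-\tfrac23(u-a)^3.
\]
Note that $|\partial_aR|=|J(u)-J(a)|\le1$ on $[0,1]^2$.

\begin{lem}\label{lem:flux}
Let $\rho$ be the entropy solution and $0\le\vf\in\cC_c((0,T))$.
Then
\begin{align*}
  &\esslimsup_{x\to0}\int_0^T\big[J(\rho(t,x))-J(r_-(t))\big]\vf\,dt\le0,\\
  &\esslimsup_{x\to0}\int_0^TR\big(\rho(t,x),r_-(t)\big)\vf\,dt\le0.
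\end{align*}
The same holds as $x\to1$ for $J(\rho)-J(r_+)$ and $-R(\rho,r_+)$.
\end{lem}

\begin{proof}
By the symmetry $\rho(t,x)\mapsto1-\rho(t,1-x)$, it suffices to consider $x\to0$.
Let $g(z,w)$ be continuous on $\bR^2$ and nondecreasing in $z$, with $g(w,w)=0$.
Put
\[
  Q_g(u,w):=\int_w^ug(z,w)J'(z)\,dz.
\]
If $g$ is smooth, then $\int_w^ug(z,w)\,dz$ and $Q_g$ form a convex boundary pair.
A general $g$ is a locally uniform limit of smooth ones: mollify it and subtract the value at $(w,w)$.
So the first inequality in Definition \ref{def:ent}(iii) holds for every $Q_g$, with an upper limit in place of the limit.

Let $u,w\in[0,1]$ and $r=w\wedge\frac12$.
For $g=\min\{1,n(z-w)^+\}$, we have
\[
  Q_g(u,w)+\tfrac1n\ge\mathbf1_{\{u>w\}}\big(J(u)-J(w)\big)\ge J(u)-J(r),
\]
because $J(r)=\max_{[0,w]}J$.
Letting $n\to\infty$ proves the first assertion.

Next take $g=(z-w)^+-(r-z)^+$.
It vanishes for $z\in[r,w]$, so $Q_g(u,w)=\int_r^ugJ'\,dz$.
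This equals $R(u,r)$ if $w\le\frac12$ or $u\le r$.
In the remaining case $r=\frac12<u$, and on $[r,u]$ we have $g\le z-r$ and $J'\le0$.
Thus $Q_g(u,w)\ge R(u,r)$ in all cases, which proves the second assertion.
\end{proof}

\subsection{Comparison with the entropy solution}

\begin{proof}[Proof of Proposition \ref{prop:max}]
By its definition, $U$ satisfies \eqref{eq:sub-bulk}.
For $\vf\in\cC_c^1((0,T))$ and almost every $x$, we have $\int J(\rho(t,x))\vf\,dt=-\int U(t,x)\vf'\,dt$.
Letting $x\to0$ and $x\to1$, we obtain \eqref{eq:sub-bd} from Lemma \ref{lem:flux}.
So $U$ is a subsolution.

Let $V$ be any subsolution, $\ve\in(0,1)$ and $\theta:=\ve^3/6$.
Apply Lemma \ref{lem:smooth} to $V$, with $b_\pm=r_\pm$ and with $\theta\ve$ in place of $\ve$.
Set
\[
  w:=\phi-U,\qquad v:=\partial_xw=\rho-a,\qquad G:=\theta+\tfrac12v^2\in[\theta,1],
\]
and write $R$ for $R(\rho,a)$.
Take the entropy inequality for $f(u)=u^2/2$ and subtract $a$ times the conservation law.
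This gives
\begin{equation}\label{eq:relative}
  \partial_tG+\partial_xR\le-v\,\partial_ta-\big(J(\rho)-J(a)\big)\partial_xa\le C_\phi
\end{equation}
in the sense of distributions, with a constant $C_\phi$ that depends only on $\phi$.
Moreover, $\partial_tw\le J(a)-J(\rho)$, and this difference equals $v^2-J'(a)v$ and is at most $|v|$.
Hence, almost everywhere,
\begin{equation}\label{eq:quartic}
\begin{aligned}
  G\,\partial_tw+R\,\partial_xw
  &\le\theta|v|+\tfrac12v^2\big(v^2-J'(a)v\big)+\tfrac12J'(a)v^3-\tfrac23v^4\\
  &=\tfrac16|v|\big(\ve^3-|v|^3\big)\le\theta\ve.
\end{aligned}
\end{equation}
As $G$ and $R$ are bounded, \eqref{eq:relative} may be tested against nonnegative Lipschitz functions that vanish on $\partial\Sigma_T$.
With \eqref{eq:quartic}, we obtain for all large $n$ that
\begin{equation}\label{eq:weighted}
  \partial_t(Ge^{nw})+\partial_x(Re^{nw})\le(C_\phi+n\theta\ve)e^{nw}\le2n\ve\,Ge^{nw}.
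\end{equation}
Let $I(t):=\int_0^1Ge^{nw}dx$ and $w_*(t):=\max_xw(t,x)$.
Since $|\partial_xw|\le1$,
\begin{equation}\label{eq:i-max}
  \frac\theta{3n}\,e^{nw_*}\le I\le e^{nw_*}.
\end{equation}

Test \eqref{eq:weighted} against $\vf(t)\min\{1,x/\ell,(1-x)/\ell\}$, where $0\le\vf\in\cC_c^1((0,T))$, and let $\ell\to0$.
We have $R\le R(\rho,r_-)+|a-r_-|$, and $a$, $w$ are continuous.
So Lemma \ref{lem:flux}, applied with $\vf e^{nw(\cdot,0)}$, bounds the term from the left end:
\[
  \limsup_{\ell\to0}\frac1\ell\int_0^\ell\!\!\int_0^TRe^{nw}\vf\,dt\,dx
  \le\int_0^T|a(t,0)-r_-(t)|\,e^{nw_*}\vf\,dt.
\]
The right end is treated in the same way, with $-R$ and $r_+$.
Therefore, as distributions on $(0,T)$,
\[
  I'\le2n\ve I+\omega e^{nw_*}\le n\big(2\ve+3\omega/\theta\big)I.
\]
Since $\int\omega\,dt\le\theta\ve$, Gronwall's lemma gives $I(t)\le I(s)e^{n(2T+3)\ve}$ for almost all $s<t$.
By \eqref{eq:i-max} and the continuity of $w_*$,
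\[
  w_*(t)\le w_*(0)+(2T+3)\ve+n^{-1}\log(3n/\theta),\qquad 0\le t\le T.
\]
Let $n\to\infty$.
As $|\phi-V|\le\ve$ and $V(0,\cdot)=U(0,\cdot)$, we get $V-U\le(2T+5)\ve$.
Finally, let $\ve\to0$.
\end{proof}

This completes the proof of Theorem \ref{thm:hyd}.

\section{Proof of Theorem \ref{thm:critical}}\label{sec:critical}

Let $\wts=1$.
Apply Section \ref{sec:burgers} to the data $\tilde\rho_\pm$, so that now $r_-=\tilde\rho_-\wedge\frac12$ and $r_+=\tilde\rho_+\vee\frac12$.
The assumption $\wts\to\infty$ was used only in \eqref{eq:b} and \eqref{eq:weak-bd}.
We replace these two steps at the left end; the right end is symmetric.

In place of \eqref{eq:b}, the definition of $B_-$ gives
\[
  B_-\le r_--\rho_-+J(r_-)/\kappa_-+C\omega_*,
\]
where $C$ depends only on the lower bound in \eqref{eq:assp-bd}.
The concave function $u\mapsto u-\rho_-+J(u)/\kappa_-$ is negative at $0$ and positive at $1$.
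By \eqref{eq:effective}, its only zero in $[0,1]$ is $\tilde\rho_-\ge r_-$.
Hence $B_-\le C\omega_*$, and Proposition \ref{prop:lower} follows as before.

In place of \eqref{eq:weak-bd}, the convergence $m_N(\cdot,0)\to V(\cdot,0)$ shows that $\bE\eta_1(\cdot)$ tends weakly-$\star$ to
\[
  \chi:=\rho_--\partial_tV(\cdot,0)/\kappa_-.
\]
The argument after \eqref{eq:weak-bd} then gives $\partial_tV(\cdot,0)\le J(\chi\wedge\frac12)$ almost everywhere.
Where $\chi\le\tilde\rho_-$, this is at most $J(r_-)$.
Where $\chi>\tilde\rho_-$,
\[
  \partial_tV(\cdot,0)=\kappa_-(\rho_--\chi)\le\kappa_-(\rho_--\tilde\rho_-)=J(\tilde\rho_-)\le J(r_-).
\]
So Proposition \ref{prop:upper} holds too, and the proof of Theorem \ref{thm:hyd} applies unchanged.
\qed

\end{document}
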